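\documentclass[leqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\liu}{\mathfrak{u}}
\newcommand{\lia}{\mathfrak{a}}
\newcommand{\lib}{\mathfrak{b}}
\newcommand{\lic}{\mathfrak{c}}
\newcommand{\liek}{\mathfrak{k}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\liep}{\mathfrak{p}}
\newcommand{\mup}{\mu_\liep}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bis}{\operatorname{Bis}}
\newcommand{\grad}{\operatorname{grad}}

\title[Semistability without energy completeness]{Semistability for real reductive Lie groups without energy completeness}
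\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a real reductive Lie group $G=K\exp(\liep)$ act on a real submanifold $X$ of a K\"ahler manifold $Z$, with gradient map $\mup:X\to\liep$. Biliotti and Windare proved a Hilbert--Mumford criterion for semistability when the action is energy complete. We give a criterion that holds at every point of every $X$: a point is semistable if and only if it is semistable for each Abelian subgroup $\exp(\lib)$, $\lib\subset\liep$, of dimension at most two. For every $G$ of real rank at least two, one-parameter subgroups are not enough. They are enough if the bisectional curvature of $Z$ is bounded below by a constant $-\kappa<0$. If moreover $X$ is complete, a point is semistable if and only if all its logarithmic maximal weights exceed $-1/\kappa$, and this constant is sharp. We also find the optimal decay condition on $\mup$ that forces semistability on complete manifolds, and the optimal growth condition on the curvature under which semistability is equivalent to a lower bound for the Kempf--Ness function.
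\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the Hilbert--Mumford criterion for semistability when a real reductive Lie group acts on a real submanifold of a K\"ahler manifold, with no compactness assumption. The framework is that of Heinzner, Schwarz and St\"otzel \cite{HSS}. Let $U$ be a compact Lie group with Lie algebra $\liu$, and let $U^\C$ act holomorphically on a connected K\"ahler manifold $(Z,\omega)$. Suppose that $U$ preserves $\omega$ and has an equivariant momentum map $\mu:Z\to\liu^*$. Let $G\subset U^\C$ be a closed compatible subgroup, so that $G=K\exp(\liep)$ with $K=G\cap U$ and $\liep=\lieg\cap\ii\liu$. After the choice of an invariant scalar product, the gradient map $\mup:Z\to\liep$ is defined by
\[
\mup^\beta(z):=\langle\mup(z),\beta\rangle=\mu(z)(-\ii\beta),\qquad\beta\in\liep .
\]
We fix a connected, locally closed, $G$-invariant real submanifold $X\subset Z$. Closures and limits are always taken in $X$.

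A point $x\in X$ is \emph{semistable} if $\overline{G\cdot x}$ meets $\mup^{-1}(0)$. It is \emph{analytically semistable} if all the maximal weights
\[
\la(x,\beta)=\lim_{t\to+\infty}\mup^\beta(\exp(t\beta)x),\qquad\beta\in\liep,
\]
are nonnegative. The comparison of these notions originates with Mumford \cite{MFK}. For compact manifolds we refer to Georgoulas, Robbin and Salamon \cite{GRS} and to Biliotti and Zedda \cite{BZ}. To treat non-compact manifolds, Teleman \cite{Te} introduced \emph{energy complete} actions. These are the actions for which $\lim_{t\to+\infty}\exp(t\beta)x$ exists whenever $\la(x,\beta)$ is finite, for all $x$ and $\beta$. He proved that the two notions agree for such actions of complex groups. Biliotti and Windare \cite[Theorem 4.4]{BW} proved that, for an energy complete action of a real reductive group,
\begin{equation}\label{BWthm}
x\text{ is semistable}\iff\inf_{g\in G}\|\mup(gx)\|=0\iff\la(x,\cdot)\geq0 .
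\end{equation}
The second equivalence is a general property of convex functions on Hadamard manifolds; see Kapovich, Leeb and Millson \cite{KLM} and Hirai and Sakabe \cite[Proposition 2.1]{HS}. The first fails without energy completeness, even for complete metrics on $\C^*$. Semistability is also known to be equivalent to a lower bound for the Kempf--Ness function $\Phi(x,\cdot)$ when a complex group acts on a compact manifold \cite{GRS}. Paradan and Ressayre \cite{PR} extended this to the product of a compact manifold and a representation. Both cases are energy complete. For polystability, which we do not discuss here, there are criteria under a growth assumption due to Mundet i Riera \cite{Mu2} and to Biliotti and Windare \cite{BW2}.

Our aim is to find what the semistability criterion becomes when energy completeness is dropped. The natural guess is that $x$ is semistable if and only if it is semistable for every one-parameter subgroup $\exp(\R\beta)$. We show that this is false for every group of real rank at least two, even on complete manifolds (Proposition \ref{allgroups}). The main result is that \emph{with no assumption on the action, $x$ is semistable if and only if it is semistable for $\exp(\lib)$ for every Abelian subalgebra $\lib\subset\liep$ of dimension at most two} (Theorem \ref{main}). In terms of maximal weights, one has to test $x$ and also its limits in the directions of weight zero. No further iteration is needed, whatever the rank of $G$. The criterion of \cite{BW} is a special case.

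We then prove the following criteria, none of which assumes energy completeness.
\begin{itemize}
\item Let $X$ be complete and put $m_x(R)=\min_{\|\beta\|\le R}\|\mup(\exp(\beta)x)\|$. Then $x$ is semistable if and only if $\int_1^\infty\sqrt{m_x(R)/R}\,dR<\infty$ (Theorem \ref{rate}). This replaces the middle condition of \eqref{BWthm}.
\item Let the bisectional curvature of $Z$ be at least $-\kappa$ along $G\cdot x$. Then one-parameter subgroups do detect semistability (Theorem \ref{rankone}). If moreover $X$ is complete and $\kappa>0$, then $x$ is semistable if and only if
\[
\limsup_{t\to+\infty}\frac{\Phi(x,\exp(t\beta))}{\log t}>-\frac1\kappa\qquad\text{for all }\beta\in\liep
\]
(Theorem \ref{logweight}). For complete $X$ and $\kappa=0$, the criterion \eqref{BWthm} holds unchanged.
\item Let $Z$ be complete, with bisectional curvature at least $-h(r)^2$ at distance $r$ from a base point, where $h$ is positive, nondecreasing and $\int^\infty dr/h(r)=\infty$. If $X$ is closed, then $x$ is semistable if and only if $\Phi(x,\cdot)$ is bounded below (Theorem \ref{growth}).
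\end{itemize}
The two integral conditions, the constant $-1/\kappa$ and the curvature assumption of Theorem \ref{rankone} are all optimal.

The plan of the paper is the following.

Section \ref{prelim} collects the known facts that we use.

In Section \ref{weights} we study maximal weights and limit points, and we define the open sets that appear in the criterion.

In Section \ref{mainsection} we prove the main theorem.

In Section \ref{numerical} we prove the three criteria listed above.

In Section \ref{examples} we construct the examples that show optimality, and Section \ref{final} contains a closing remark.

\section{Preliminaries}\label{prelim}

Facts stated without proof in this section can be found in \cite[Sections 2--4]{HSS} and \cite[Section 2]{BW}.

\subsection{Compatible subgroups and parabolic subgroups}

We embed $U$ in a unitary group and use the form $\langle\xi,\eta\rangle=\operatorname{Re}\operatorname{Tr}(\xi\eta)$. It is $\operatorname{Ad}$-invariant, positive definite on $\liep$ and negative definite on the Lie algebra $\liek$ of $K$. The centralizer $G^E=K^E\exp(\liep^E)$ of a subset $E\subset\liep$ is closed and compatible. So is $\exp(\lib)$ for an Abelian subalgebra $\lib\subset\liep$. The maximal Abelian subalgebras of $\liep$ are conjugate under $K$, and their dimension is the real rank of $G$.

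For $\beta\in\liep$, let $G^{\beta-}$ be the group of those $g\in G$ for which
\[
\pi^\beta(g)=\lim_{t\to+\infty}\exp(t\beta)\,g\exp(-t\beta)
\]
exists. The map $\pi^\beta:G^{\beta-}\to G^\beta$ is a homomorphism that restricts to the identity on $G^\beta$. Moreover $G=KG^{\beta-}$ \cite[Lemma 4.1]{HSS}. For commuting $\beta,\alpha\in\liep$ we consider the subgroup
\[
Q(\beta,\alpha)=\{g\in G^{\beta-}:\ \pi^\beta(g)\in G^{\alpha-}\}.
\]

\begin{lemma}\label{KQ}
$G=K\,Q(\beta,\alpha)$.
\end{lemma}
\begin{proof}
Write $g=kp$ with $k\in K$ and $p\in G^{\beta-}$. The same decomposition for the group $G^\beta$ and the element $\alpha\in\liep^\beta$ gives $\pi^\beta(p)=k'p'$, with $k'\in K^\beta$ and $p'\in G^{\alpha-}$. Then $k'^{-1}p\in Q(\beta,\alpha)$.
\end{proof}

\subsection{Gradient map}

We write $(\cdot,\cdot)$ and $|\cdot|$ for the Riemannian metric, and $d_X$, $d_Z$ for the Riemannian distances of $X$ and $Z$. The manifold $X$ is called complete if $d_X$ is complete. The map $\mup$ is $K$-equivariant and $\grad\mup^\beta=\beta_X$, where $\beta_X$ is the fundamental vector field. The gradient map of a compatible subgroup of $G$ is the corresponding orthogonal projection of $\mup$. Semistability for a subgroup always refers to this map.

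If $\beta_X(x)=0$, then for all $\zeta\in\liek$ we have $0=d\mup^\beta(\zeta_X(x))=\langle\zeta,[\mup(x),\beta]\rangle$. Therefore
\begin{equation}\label{centralizer}
\beta_X(x)=0\ \Longrightarrow\ \mup(x)\in\liep^\beta .
\end{equation}

We need the Slice Theorem only at fixed points of commutative groups.

\begin{theorem}[{\cite[Theorem 3.1 and the discussion after it]{HSS}}]\label{slice}
Let $\lib\subset\liep$ be an Abelian subalgebra and let $z\in X$ be fixed by $\exp(\lib)$. Then $\lib$ acts on $T_zX$ by commuting symmetric endomorphisms. There are $\exp(\lib)$-invariant open neighborhoods $S$ of $0\in T_zX$ and $\Omega$ of $z\in X$, and an equivariant diffeomorphism $S\to\Omega$ that sends $0$ to $z$.
\end{theorem}

To \emph{linearize at $z$} means to identify $\Omega$ with $S$. If $\beta\in\lib$ and $\exp(t\beta)x$ converges to a point of $\Omega$, then $x\in\Omega$, and the limit can be computed in $T_zX$.

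\subsection{The Kempf--Ness function}

The Kempf--Ness function (see \cite{Mu1,BW}) is the smooth function on $X\times G$ given by
\[
\Phi(x,k\exp\beta)=\int_0^1\mup^\beta(\exp(t\beta)x)\,dt,\qquad k\in K,\ \beta\in\liep .
\]
It satisfies the cocycle identity $\Phi(x,g'g)=\Phi(x,g)+\Phi(gx,g')$. The function $\phi(t)=\Phi(x,\exp(t\beta))$ has derivatives
\begin{equation}\label{derivatives}
\phi'(t)=\mup^\beta(\exp(t\beta)x),\qquad\phi''(t)=|\beta_X(\exp(t\beta)x)|^2 .
\end{equation}
The symmetric space $M=K\backslash G$ is a Hadamard manifold on which $G$ acts isometrically from the right. Its geodesics are the curves $t\mapsto K\exp(t\beta)g$, and such a curve has speed $\|\beta\|$. The function $\Phi_x(Kg)=\Phi(x,g)$ is convex on $M$, and the norm of its gradient at $Kg$ is $\|\mup(gx)\|$.

\section{Maximal weight function and limit points}\label{weights}

By \eqref{derivatives}, the maximal weight $\la(x,\beta)\in\R\cup\{+\infty\}$ is the limit of a nondecreasing function, and it equals $\lim_{t\to+\infty}\Phi(x,\exp(t\beta))/t$. We write
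\[
x_\beta=\lim_{t\to+\infty}\exp(t\beta)x
\]
when this limit exists. In that case $\beta_X(x_\beta)=0$ and $\la(x,\beta)=\mup^\beta(x_\beta)$. Linearizing at $x_\beta$, we also find $\delta>0$ such that
\begin{equation}\label{exponential}
|\beta_X(\exp(t\beta)x)|+\|\mup(\exp(t\beta)x)-\mup(x_\beta)\|=O(e^{-\delta t}),\qquad t\to+\infty .
\end{equation}

The next lemma is proved in \cite{BW} using energy completeness. In general it follows from the fact that a convex function has the same slope along asymptotic rays \cite[Lemma 2.10]{KL}. We recall the argument.

\begin{lemma}\label{invariance}
Let $g\in G^{\beta-}$. Then $\la(gx,\beta)=\la(x,\beta)$. If $x_\beta$ exists, then $(gx)_\beta$ exists and equals $\pi^\beta(g)x_\beta$.
\end{lemma}
\begin{proof}
The second statement is clear from the definition of $\pi^\beta$. The geodesics $c_1(t)=K\exp(t\beta)$ and $c_2(t)=K\exp(t\beta)g$ stay within some distance $C$ of each other for $t\ge0$. Let $\sigma_T:[0,T]\to M$ be the geodesic from $c_2(0)$ to $c_1(T)$. The distance function is convex, so $d_M(\sigma_T(t),c_2(t))\le Ct/T$. Moreover
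\[
\Phi_x(\sigma_T(t))\le(1-t/T)\,\Phi_x(c_2(0))+(t/T)\,\Phi_x(c_1(T)).
\]
Letting $T\to+\infty$ we get $\Phi_x(c_2(t))\le\Phi_x(c_2(0))+t\la(x,\beta)$ for $t>0$. Hence $\la(gx,\beta)\le\la(x,\beta)$. The same argument for $g^{-1}$ gives equality.
\end{proof}

The first assertion of the following lemma is \cite[Lemma 4.1]{BW}; see also Bruasse and Teleman \cite{BT}.

\begin{lemma}\label{perturbation}
Let $\beta,\alpha\in\liep$ commute, and suppose that $y=x_\beta$ and $z=y_\alpha$ exist. Then for all small $\eps>0$ we have $x_{\beta+\eps\alpha}=z$ and
\[
\la(x,\beta+\eps\alpha)=\la(x,\beta)+\eps\la(y,\alpha).
\]
\end{lemma}
\begin{proof}
Both $\beta_X$ and $\alpha_X$ vanish at $z$. Linearize at $z$. Then $y\in\Omega$, and hence $x\in\Omega$. Decompose $x$ into joint eigenvectors. Since $(x_\beta)_\alpha=0$, each weight $\tau$ that occurs satisfies either $\tau(\beta)<0$, or $\tau(\beta)=0$ and $\tau(\alpha)<0$. So $\tau(\beta+\eps\alpha)<0$ for small $\eps>0$, which gives the first assertion. The curve $\exp(t\alpha)y$ consists of critical points of $\mup^\beta$. Hence $\mup^\beta(z)=\mup^\beta(y)=\la(x,\beta)$, and the formula follows.
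\end{proof}

\begin{definition}
For $\beta\in\liep$ and $O\subset X$, let $X(\beta;O)$ be the set of $x\in X$ such that
\[
\la(x,\beta)>0,\qquad\text{or}\qquad\la(x,\beta)=0\ \text{ and $x_\beta$ exists and lies in $O$}.
\]
We put $X(\beta)=X(\beta;X)$. For commuting $\beta,\alpha\in\liep$ we put $X(\beta,\alpha)=X(\beta;X(\alpha))$.
\end{definition}

\begin{lemma}\label{open}
If $O$ is open in $X$, then so is $X(\beta;O)$.
\end{lemma}
\begin{proof}
Let $x\in X(\beta;O)$ and let $x_n\to x$. If $\la(x,\beta)>0$, then $\mup^\beta(\exp(t\beta)x)>0$ for some $t$, and so $\la(x_n,\beta)>0$ for large $n$.

Otherwise $y=x_\beta\in O$ and $\mup^\beta(y)=0$. Linearize at $y$, and write $T_yX=V_-\oplus V_0\oplus V_+$ according to the signs of the eigenvalues of $\beta$. Then $x\in V_-$. For large $n$ we decompose $x_n=u_n+v_n+w_n$ accordingly, with $u_n\to x$, $v_n\to0$ and $w_n\to0$. Choose $\eta>0$ such that the closed ball of radius $\eta$ about $0$ lies in $S\cap O$. The intersection of this ball with $V_0$ consists of critical points of $\mup^\beta$, so $\mup^\beta$ vanishes there. On the compact set $\Sigma=\{w\in V_+:|w|=\eta\}$ we have $\mup^\beta>0$, because $\exp(t\beta)w$ is a nonconstant gradient line that tends to $0$ as $t\to-\infty$.

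If $n$ is large and $w_n=0$, then $(x_n)_\beta=v_n\in O$ and $\la(x_n,\beta)=0$. For the indices with $w_n\ne0$, choose $t_n$ such that $|\exp(t_n\beta)w_n|=\eta$. Along these indices $t_n\to+\infty$, so the distance from $\exp(t_n\beta)x_n$ to $\Sigma$ tends to $0$. Hence $\la(x_n,\beta)\ge\mup^\beta(\exp(t_n\beta)x_n)>0$ for large $n$. In both cases $x_n\in X(\beta;O)$.
\end{proof}

\begin{proposition}\label{threeproperties}
Let $\beta,\alpha\in\liep$ commute. Then $X(\beta,\alpha)$ is open, is $Q(\beta,\alpha)$-invariant and contains $\mup^{-1}(0)$.
\end{proposition}
\begin{proof}
Openness follows by applying Lemma \ref{open} twice. By Lemma \ref{invariance}, $X(\alpha)$ is $G^{\alpha-}$-invariant. By the same lemma, $X(\beta,\alpha)$ is then $Q(\beta,\alpha)$-invariant. Finally, let $\mup(z)=0$ and $\gamma\in\liep$. By \eqref{derivatives}, either $\la(z,\gamma)>0$, or $\la(z,\gamma)=0$ and $z_\gamma=z$. Hence $z\in X(\alpha)$ and $z\in X(\beta,\alpha)$.
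\end{proof}

\section{The Hilbert--Mumford criterion for arbitrary actions}\label{mainsection}

\begin{theorem}\label{main}
For any $x\in X$ the following are equivalent.
\begin{enumerate}
\item $x$ is semistable.
\item $x$ is semistable for $\exp(\lib)$, for every Abelian subalgebra $\lib\subset\liep$ with $\dim\lib\le2$.
\item $x\in X(\beta,\alpha)$ for all commuting $\beta,\alpha\in\liep$. Explicitly, $x$ is analytically semistable, and whenever $\la(x,\beta)=0$ the following holds: the limit $y=x_\beta$ exists, and for each $\alpha\in\liep^\beta$ either $\la(y,\alpha)>0$, or $\la(y,\alpha)=0$ and $y_\alpha$ exists.
\item There are commuting $\xi,\nu\in\liep$ such that $\lim_{t\to+\infty}\exp(t\xi+\nu)x$ exists and lies in $\mup^{-1}(0)$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(4)\Rightarrow(1)$ is immediate.

$(1)\Rightarrow(3)$. Let $g_nx\to z\in\mup^{-1}(0)$, and let $\beta,\alpha$ commute. By Lemma \ref{KQ} we may write $g_n=k_nq_n$ with $k_n\in K$ and $q_n\in Q(\beta,\alpha)$. Passing to a subsequence, $k_n\to k$, and so $q_nx\to k^{-1}z\in\mup^{-1}(0)$. By Proposition \ref{threeproperties}, $q_nx\in X(\beta,\alpha)$ for large $n$, and therefore $x\in X(\beta,\alpha)$.

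$(3)\Rightarrow(4)$. We modify the induction of \cite{Te,BW} so that the point reached is always the limit of a single ray starting at $x$. Consider the pairs $(\xi,\lic)$ such that $\la(x,\xi)=0$ and $\lic\subset\liep$ is an Abelian subalgebra that contains $\xi$ and fixes $x_\xi$. The limit $x_\xi$ exists by (3), and $(0,\{0\})$ is such a pair. Choose a pair with $\dim\lic$ maximal, and put $y=x_\xi$.

Let $\alpha\in\liep^\lic$. By (3), $\la(y,\alpha)\ge0$. Suppose that $\la(y,\alpha)=0$. Then $z=y_\alpha$ exists, and it is fixed by the Abelian subalgebra $\lic+\R\alpha$. By Lemma \ref{perturbation}, $z=x_{\xi+\eps\alpha}$ and $\la(x,\xi+\eps\alpha)=0$ for small $\eps>0$. So $(\xi+\eps\alpha,\lic+\R\alpha)$ is one of our pairs, and maximality gives $\alpha\in\lic$.

Let $V$ be the orthogonal complement of $\lic$ in $\liep^\lic$. We have shown that $\la(y,\alpha)>0$ for $\alpha\in V\setminus\{0\}$. The open sets $\{\alpha:\mup^\alpha(\exp(n\alpha)y)>1/n\}$ increase with $n$ and cover the unit sphere of $V$, so one of them contains it. Hence $\Phi(y,\exp\alpha)\to+\infty$ as $\|\alpha\|\to\infty$ in $V$, and this function attains its minimum on $V$ at some $\nu$.

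For $\gamma\in\lic$ we have $\pm\mup^\gamma(y)=\la(y,\pm\gamma)\ge0$. Thus $\Phi(y,\exp\gamma)=\mup^\gamma(y)=0$. By the cocycle identity, $\Phi(y,\exp(\alpha+\gamma))=\Phi(y,\exp\alpha)$ for $\alpha\in V$. So $\exp\nu$ minimizes $\Phi(y,\cdot)$ on $G^\lic=K^\lic\exp(\liep^\lic)$, and $\mup(\exp(\nu)y)$ is orthogonal to $\liep^\lic$. On the other hand $\lic$ fixes $\exp(\nu)y$, so $\mup(\exp(\nu)y)\in\liep^\lic$ by \eqref{centralizer}. Therefore $\mup(\exp(\nu)y)=0$. Since $[\xi,\nu]=0$, we have $\exp(t\xi+\nu)x\to\exp(\nu)y$.

$(2)\Leftrightarrow(3)$. The set $X(\beta,\alpha)$ depends only on the functions $\mup^\beta$, $\mup^\alpha$ and on their gradient flows. So it is the same for $G$ and for $\exp(\lib)$ when $\beta,\alpha\in\lib$. By the equivalence $(1)\Leftrightarrow(3)$ for the group $\exp(\lib)$, the point $x$ is semistable for $\exp(\lib)$ if and only if $x\in X(\beta,\alpha)$ for all $\beta,\alpha\in\lib$. Every commuting pair lies in some $\lib$ of dimension at most two.
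\end{proof}

For $c\neq0$ and any $c'$ we have $X(c\beta,c'\beta)=X(c\beta)$. So the theorem, applied to a one-parameter subgroup, gives
\begin{equation}\label{oneparameter}
x\text{ is semistable for }\exp(\R\beta)\iff x\in X(\beta)\cap X(-\beta).
\end{equation}

\begin{corollary}
A semistable point is semistable for every closed compatible subgroup of $G$. If $\lia\subset\liep$ is a maximal Abelian subalgebra, then $x$ is semistable if and only if $kx$ is semistable for $\exp(\lia)$ for all $k\in K$.
\end{corollary}
\begin{proof}
Condition (2) passes to subgroups, and every Abelian $\lib\subset\liep$ is conjugate under $K$ to a subspace of $\lia$.
\end{proof}

\begin{corollary}[\cite{BW}]
If the action is energy complete, then $x$ is semistable if and only if it is analytically semistable.
\end{corollary}
\begin{proof}
We check that analytic semistability implies (3). If $\la(x,\beta)=0$, then $y=x_\beta$ exists. If $\alpha\in\liep^\beta$ and $\la(y,\alpha)\le0$, then $y_\alpha$ exists. Lemma \ref{perturbation} gives $\eps\la(y,\alpha)=\la(x,\beta+\eps\alpha)\ge0$, so $\la(y,\alpha)=0$.
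\end{proof}

\section{Completeness, curvature and numerical criteria}\label{numerical}

\subsection{Complete manifolds}

For $R\ge0$ put
\[
m_x(R)=\min\{\|\mup(\exp(\beta)x)\|:\ \beta\in\liep,\ \|\beta\|\le R\}.
\]
The middle condition of \eqref{BWthm} says that $m_x(R)\to0$.

\begin{lemma}\label{necessary}
Let $X$ be arbitrary and let $x$ be semistable. Then $m_x(R)=O(e^{-\delta R})$ for some $\delta>0$, and $\Phi(x,\cdot)$ is bounded below on $G$.
\end{lemma}
\begin{proof}
Let $g_t=\exp(t\xi+\nu)$ be as in Theorem \ref{main}(4). By \eqref{exponential}, $\|\mup(g_tx)\|$ decays exponentially. This gives the first statement. It also shows that $\Phi(x,g_t)$ has a finite limit $c$. For any $g\in G$, convexity gives
\[
\Phi(x,g)\ge\Phi(x,g_t)-\|\mup(g_tx)\|\,d_M(Kg,Kg_t).
\]
The distance is $O(t)$, so the right-hand side tends to $c$.
\end{proof}

\begin{theorem}\label{rate}
Let $X$ be complete. For $x\in X$ the following are equivalent.
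\begin{enumerate}
\item $x$ is semistable.
\item $m_x(R)=O(e^{-\delta R})$ for some $\delta>0$.
\item $\displaystyle\int_1^\infty\sqrt{m_x(R)/R}\;dR<\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{necessary}, only $(3)\Rightarrow(1)$ needs a proof. As $m_x$ is nonincreasing, (3) means that $\sum_j\sqrt{2^jm_x(2^j)}<\infty$. Choose points $Kg_j\in M$ at distance at most $2^j$ from $K$ with $\|\mup(g_jx)\|=m_x(2^j)$. Choose the representatives inductively so that $g_{j+1}=\exp(\xi_j)g_j$ with $\xi_j\in\liep$. Then $\|\xi_j\|\le3\cdot2^j$. By the Cauchy--Schwarz inequality and \eqref{derivatives},
\begin{align*}
d_X(g_jx,g_{j+1}x)^2&\le\int_0^1|(\xi_j)_X(\exp(t\xi_j)g_jx)|^2\,dt\\
&=\langle\mup(g_{j+1}x)-\mup(g_jx),\xi_j\rangle\le6\cdot2^jm_x(2^j).
\end{align*}
So $g_jx$ is a Cauchy sequence, and its limit lies in $\mup^{-1}(0)$.
\end{proof}

\subsection{Curvature bounded below}

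Let $\nabla$ be the Levi-Civita connection of $Z$, and let $R(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$. The bisectional curvature is
\begin{equation}\label{bis}
\Bis(v,w)=(R(v,Jv)Jw,w)=(R(v,w)w,v)+(R(Jv,w)w,Jv).
\end{equation}
We say that $\Bis\ge-\kappa$ at $p$ if $\Bis(v,w)\ge-\kappa|v|^2|w|^2$ for all $v,w\in T_pZ$. On a Riemann surface this means that the Gauss curvature is at least $-\kappa$.

\emph{Throughout this subsection $\kappa\ge0$, and $\Bis\ge-\kappa$ at every point of $G\cdot x$.}

For $\beta\in\liep$ let $A_\beta=\nabla\beta_Z$. It is the Hessian of $\mup^\beta$ on $Z$, so it is symmetric. The field $J\beta_Z=(\ii\beta)_Z$ is a Killing field, so $JA_\beta$ is skew. Hence $A_\beta$ commutes with $J$.

\begin{lemma}\label{monotone}
Let $p\in G\cdot x$, and trivialize $TZ$ along the curve $\exp(t\beta)p$ by parallel transport. Then the symmetric matrix $A_\beta-\kappa\mup^\beta\,\mathrm{Id}$ is a nonincreasing function of $t$. If $\gamma\in\liep^\beta$, then $V(t)=\gamma_Z(\exp(t\beta)p)$ satisfies $V'=A_\beta V$.
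\end{lemma}
\begin{proof}
A Killing field $Y$ satisfies $\nabla_v(\nabla Y)=R(v,Y)$. For $Y=J\beta_Z$ and $v=\beta_Z$ this reads $JA_\beta'=R(\beta_Z,J\beta_Z)$. Hence
\[
(A_\beta'w,w)=-\Bis(\beta_Z,w)\le\kappa|\beta_Z|^2|w|^2=\kappa\,(\mup^\beta)'\,|w|^2 .
\]
The last statement is the identity $\nabla_{\beta_Z}\gamma_Z=\nabla_{\gamma_Z}\beta_Z$.
\end{proof}

The curvature bound gives a version of Lemma \ref{perturbation} in which the second limit need not exist.

\begin{lemma}\label{shadow}
Let $\beta,\alpha\in\liep$ commute. Suppose that $\la(x,\beta)=0$, that $y=x_\beta$ exists and that $\la(y,\alpha)\le0$. Then for all small $\eps>0$ we have $\la(x,\beta+\eps\alpha)=\eps\la(y,\alpha)$ and
\[
\lim_{s\to+\infty}d_X\big(\exp(s(\beta+\eps\alpha))x,\ \exp(s\eps\alpha)y\big)=0 .
\]
\end{lemma}
\begin{proof}
For $s,t\ge0$ put $x(s,t)=\exp(s\beta+t\alpha)x$ and $F(s,t)=\Phi(x,\exp(s\beta+t\alpha))$. Let $\delta$ be as in \eqref{exponential}. Since $\la(x,\beta)=0$, the function $F(s,0)$ is nonincreasing, and by \eqref{exponential} it has a finite limit $c$. Define
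\[
D(s,t)=F(s,t)-c-\Phi(y,\exp(t\alpha)).
\]
Fix $t$ and let $s\to+\infty$. By the cocycle identity $D(s,t)\to0$. Also $\partial_sD(s,t)\to\mup^\beta(\exp(t\alpha)y)=0$. Since $\partial_s^2D=|\beta_X(x(s,t))|^2$, the function $D$ is nonnegative and nonincreasing in $s$.

The points $x(s,0)$ lie in a compact set. So there is $a>0$ with $A_\alpha-\kappa\mup^\alpha\,\mathrm{Id}\le a\,\mathrm{Id}$ at these points. By Lemma \ref{monotone} for the flow of $\alpha$, the same bound holds at every $x(s,t)$, and
\[
\partial_t|\beta_X|^2=2(A_\alpha\beta_X,\beta_X)\le2(a+\kappa\,\partial_tF)|\beta_X|^2 .
\]
We have $F(s,0)\ge c$ and $\Phi(y,\exp(t\alpha))\le0$, so $F(s,t)-F(s,0)\le D(s,t)$. Integrating in $t$ and using \eqref{exponential}, we obtain
\begin{equation}\label{speed}
|\beta_X(x(s,t))|\le C\exp\big(-\delta s+at+\kappa D(s,t)\big).
\end{equation}
If $D(s,t)\le1$, then $D(s',t)\le1$ for all $s'\ge s$. Integrating the square of \eqref{speed} twice from $+\infty$, we find a constant $C_1$, independent of $s$ and $t$, such that
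\begin{equation}\label{bootstrap}
D(s,t)\le1\ \Longrightarrow\ D(s,t)\le C_1e^{-2\delta s+2at}.
\end{equation}

Let $0<\eps<\delta/a$, and let $s$ be so large that $C_1e^{-2(\delta-a\eps)s}<1$. If $D(s,\eps s)>1$, then $D(s',\eps s)=1$ for some $s'>s$, which contradicts \eqref{bootstrap}. So $0\le D(s,\eps s)\le1$. Dividing by $s$ and letting $s\to+\infty$ gives the formula for $\la(x,\beta+\eps\alpha)$. By \eqref{speed}, the curve $s'\mapsto x(s',\eps s)$, $s'\ge s$, has length $O(e^{-(\delta-a\eps)s})$. It joins $x(s,\eps s)$ to $\exp(s\eps\alpha)y$.
\end{proof}

\begin{theorem}\label{rankone}
Suppose that the bisectional curvature of $Z$ is bounded below along $G\cdot x$. Then the following are equivalent.
\begin{enumerate}
\item $x$ is semistable.
\item $x$ is semistable for $\exp(\R\beta)$ for every $\beta\in\liep$.
\item $x$ is analytically semistable, and $x_\beta$ exists whenever $\la(x,\beta)=0$.
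\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{main} and \eqref{oneparameter} give $(1)\Rightarrow(2)\Leftrightarrow(3)$. Assume (3). Let $\la(x,\beta)=0$, put $y=x_\beta$, and let $\alpha\in\liep^\beta$ satisfy $\la(y,\alpha)\le0$. By Lemma \ref{shadow}, $\eps\la(y,\alpha)=\la(x,\beta+\eps\alpha)\ge0$, so both sides vanish. Then $x_{\beta+\eps\alpha}$ exists by (3). The second part of Lemma \ref{shadow} shows that $y_\alpha$ exists and is the same point. So condition (3) of Theorem \ref{main} holds.
\end{proof}

On a complete manifold the existence of limits can be replaced by an inequality. We first prove two lemmata.

\begin{lemma}\label{ode}
Let $B(t)$, $t\ge0$, be a smooth nonincreasing family of real symmetric matrices, and let $W'=BW$. Then either $\int_0^\infty|W|\,dt<\infty$ or $\liminf_{t\to+\infty}|W(t)|>0$.
\end{lemma}
\begin{proof}
The ordered eigenvalues of $B(t)$ are nonincreasing. So there are $\delta>0$ and $t_0$ such that $B(t)$ has no eigenvalue in $[-\delta,0)$ for $t\ge t_0$. For such $t$ put $L=(B+\delta\,\mathrm{Id})^{-1}$ and $P=(LW,W)$. Then $\delta L\le\mathrm{Id}$, $LB=\mathrm{Id}-\delta L$ and $L'=-LB'L\ge0$. Hence
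\[
\delta P\le|W|^2,\qquad P'\ge2|W|^2-2\delta P\ge0 .
\]
If $P(t_1)>0$ for some $t_1\ge t_0$, then $|W(t)|^2\ge\delta P(t_1)$ for all $t\ge t_1$. Otherwise $P\le0$ on $[t_0,\infty)$. In this case the inequality $(e^{2\delta t}P)'\ge2e^{2\delta t}|W|^2$ shows that $e^{2\delta t}|W|^2$ is integrable. By the Cauchy--Schwarz inequality, so is $|W|$.
\end{proof}

\begin{lemma}\label{gap}
Suppose that the curve $\exp(t\beta)x$, $t\ge0$, has infinite length. If $\kappa=0$, then $\la(x,\beta)=+\infty$. If $\kappa>0$ and $\la(x,\beta)=0$, then there is a constant $C$ such that, for large $t$,
\[
\Phi(x,\exp(t\beta))\le-\frac1\kappa\log t+C .
\]
\end{lemma}
\begin{proof}
Put $\phi(t)=\Phi(x,\exp(t\beta))$, $V(t)=\beta_Z(\exp(t\beta)x)$ and $W=e^{-\kappa\phi}V$. By Lemma \ref{monotone}, $W'=BW$, where $B=A_\beta-\kappa\phi'\,\mathrm{Id}$ is nonincreasing. In both cases of the statement $\kappa\phi\le0$. So $|W|\ge|V|$, and $|W|$ is not integrable. By Lemma \ref{ode} there is $c>0$ such that
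\[
\phi''=|V|^2\ge c\,e^{2\kappa\phi}\qquad\text{for large }t .
\]
If $\kappa=0$, this gives $\phi'\to+\infty$.

Let $\kappa>0$ and $\la(x,\beta)=0$. Then $\phi'\le0$ and $\phi''$ is integrable, so the inequality forces $\phi\to-\infty$. The function $H=\kappa(\phi')^2-ce^{2\kappa\phi}$ tends to $0$, and $H'=2\kappa\phi'(\phi''-ce^{2\kappa\phi})\le0$ for large $t$. Hence $H\ge0$ for large $t$. This means that $(e^{-\kappa\phi})'\ge\sqrt{c\kappa}$, and the claim follows by integration.
\end{proof}

\begin{definition}
The \emph{logarithmic maximal weight} of $x$ in the direction $\beta\in\liep$ is
\[
\ell(x,\beta)=\limsup_{t\to+\infty}\frac{\Phi(x,\exp(t\beta))}{\log t}\in[-\infty,+\infty].
\]
\end{definition}

It equals $+\infty$ if $\la(x,\beta)>0$, and $-\infty$ if $\la(x,\beta)<0$.

\begin{theorem}\label{logweight}
Let $X$ be complete, and let $\Bis\ge-\kappa$ along $G\cdot x$, with $\kappa>0$. Then the following are equivalent.
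\begin{enumerate}
\item $x$ is semistable.
\item $\Phi(x,\cdot)$ is bounded below on $G$.
\item $\ell(x,\beta)\ge0$ for all $\beta\in\liep$.
\item $\ell(x,\beta)>-1/\kappa$ for all $\beta\in\liep$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$ is Lemma \ref{necessary}, and $(2)\Rightarrow(3)\Rightarrow(4)$ is clear. Assume (4). Then $x$ is analytically semistable. If $\la(x,\beta)=0$, the curve $\exp(t\beta)x$, $t\ge0$, has finite length by Lemma \ref{gap}. So $x_\beta$ exists, and Theorem \ref{rankone} applies.
\end{proof}

\begin{corollary}
Let $X$ be complete. If $\Bis\ge0$ along $G\cdot x$, then $x$ is semistable if and only if it is analytically semistable. If $\Bis\ge0$ along $X$, then the action is energy complete.
\end{corollary}
\begin{proof}
By Lemma \ref{gap} with $\kappa=0$, the limit $x_\beta$ exists whenever $\la(x,\beta)$ is finite. This gives the second statement, and the first follows from Theorem \ref{rankone}.
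\end{proof}

\subsection{Unbounded curvature}

The equivalence of (1) and (2) in Theorem \ref{logweight} survives if the curvature tends to $-\infty$ slowly enough. The proof rests on a uniform convexity property of $\Phi$. We obtain it from the second variation argument that is familiar from comparison theorems for the bisectional curvature; compare Li and Wang \cite{LW}.

\begin{lemma}\label{uniform}
Let $Z$ be complete, and put $c(t)=\exp(t\beta)x$ and $\phi(t)=\Phi(x,\exp(t\beta))$. Let $z\in Z$ and $\varrho>0$. Suppose that $\Bis\ge-\varrho^{-2}$ at all points at distance less than $\varrho$ from $U\cdot z$. Put
\[
\psi(t)=\min\{d_Z(c(t),U\cdot z),\varrho\}^2 .
\]
Then $5\phi-\psi$ is convex.
\end{lemma}
\begin{proof}
A continuous function is convex if at each point it is touched from below by a smooth function whose second derivative there is nonnegative. So, given $t_*$, it suffices to find a smooth function $e_1$ near $0$ with
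\[
e_1(\tau)\ge\psi(t_*+\tau),\qquad e_1(0)=\psi(t_*),\qquad e_1''(0)\le5\phi''(t_*).
\]
If $\psi(t_*)=\varrho^2$, take a constant.

Otherwise let $p=c(t_*)$ and $V=\beta_Z(p)$, and let $\sigma:[0,1]\to Z$ be a shortest geodesic from $U\cdot z$ to $p$. Then $|\dot\sigma|<\varrho$. Let $E_1$ be the parallel field along $\sigma$ with $E_1(1)=V$, and let $E_2=JE_1$. For $j=1,2$ choose a variation $\sigma^j_\tau$ of $\sigma$ with fixed initial point and variation field $sE_j(s)$, whose end points are
\[
\sigma^1_\tau(1)=\exp(\tau\beta)p,\qquad\sigma^2_\tau(1)=\exp(\tau\ii\beta)p .
\]
Put $e_j(\tau)=\int_0^1|\dot\sigma^j_\tau|^2ds$. Then $e_1(\tau)\ge\psi(t_*+\tau)$, with equality at $\tau=0$. Since $\exp(\tau\ii\beta)\in U$, the end point of $\sigma^2_\tau$ is at constant distance from $U\cdot z$. So $e_2$ has a minimum at $0$, and $e_2''(0)\ge0$.

The accelerations of the two curves of end points are $A_\beta V$ and $JA_\beta JV=-A_\beta V$. Hence the boundary terms cancel when we add the two second variation formulas. By \eqref{bis},
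\[
e_1''(0)\le e_1''(0)+e_2''(0)=4|V|^2-2\int_0^1s^2\Bis(E_1,\dot\sigma)\,ds\le\big(4+\tfrac23\big)|V|^2 .
\]
As $|V|^2=\phi''(t_*)$, this proves the lemma.
\end{proof}

\begin{theorem}\label{growth}
Let $Z$ be complete and let $X$ be closed in $Z$. Let $o\in Z$, and let $h:[0,\infty)\to(0,\infty)$ be nondecreasing with
\[
\int_0^\infty\frac{dr}{h(r)}=\infty .
\]
Suppose that $\Bis\ge-h(d_Z(o,p))^2$ at every $p\in Z$. Then a point $x\in X$ is semistable if and only if $\Phi(x,\cdot)$ is bounded below on $G$.
\end{theorem}
\begin{proof}
One implication is Lemma \ref{necessary}. Assume that $\Phi(x,\cdot)\ge-D$. The function $r(p)=d_Z(p,U\cdot o)$ is $U$-invariant and $1$-Lipschitz. Since $U$ acts by holomorphic isometries, $\Bis\ge-h(r(p))^2$ at $p$. We claim that $r$ is bounded on the set $\{gx:\Phi(x,g)\le0\}$.

We may assume that $g=\exp\beta$ with $\beta\in\liep$. Let $c$ and $\phi$ be as in Lemma \ref{uniform}. On $[0,1]$ the function $\phi$ is convex and takes values in $[-D,0]$. So its total variation is at most $2D$.

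Let $n$ be an integer with $r(x)\le n\le r(gx)-1$. Put $N_n=\lceil h(n+2)\rceil$ and $\varrho=1/N_n$. Divide $[n,n+1]$ into $N_n$ intervals $[a,a+\varrho]$. For each of them, let $t_1$ be the first time in $[0,1]$ at which $r\circ c=a+\varrho$, and let $t_0$ be the last time before $t_1$ at which $r\circ c=a$. On $(t_0,t_1)$ we have $a<r\circ c<a+\varrho$. So the time intervals obtained for different $n$ and $a$ have disjoint interiors.

Let $\bar t=(t_0+t_1)/2$ and $z=c(\bar t)$. The $\varrho$-neighborhood of $U\cdot z$ lies in $\{r\le n+2\}$, so Lemma \ref{uniform} applies. At least one of $c(t_0)$, $c(t_1)$ is at distance at least $\varrho/2$ from $U\cdot z$, and $\psi(\bar t)=0$. Therefore
\[
\varrho^2/4\le\psi(t_0)+\psi(t_1)\le5\big(\phi(t_0)+\phi(t_1)-2\phi(\bar t)\big).
\]
So the variation of $\phi$ on $[t_0,t_1]$ is at least $\varrho^2/20$. Summing over $a$ and $n$, we get
\[
\sum_{r(x)\le n\le r(gx)-1}\frac1{20N_n}\le2D .
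\]
By assumption $\sum_n1/N_n$ diverges, and the claim follows.

Now let $Kg_j$ minimize the proper function $\Phi_x+\frac1jd_M(K,\cdot)$ on $M$. Then $\Phi(x,g_j)\le0$ and $\|\mup(g_jx)\|\le1/j$. By the claim, the sequence $g_jx$ is bounded in $Z$. Since $Z$ is complete and $X$ is closed, a subsequence converges to a point of $X\cap\mup^{-1}(0)$.
\end{proof}

\section{Examples}\label{examples}

In all the examples $X=Z$. We use the following standard fact. If $\omega=2\ii\partial\bar\partial\rho$ for a $U$-invariant function $\rho$, then the action is Hamiltonian, with $\mup^\beta=d\rho(\beta_Z)$ and $\Phi(z,g)=\rho(gz)-\rho(z)$. The same formula for $\Phi$ holds on a projective space, with the potential $\log|\zeta|^2$ in homogeneous coordinates.

\subsection{One-parameter subgroups are not enough}

If the real rank of $G$ is at most one, one-parameter subgroups detect semistability by Theorem \ref{main}. No other group has this property.

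\begin{proposition}\label{allgroups}
Let $G\subset U^\C$ be compatible, of real rank at least two. There are a complete K\"ahler manifold $Z$ as in the Introduction and a point $x\in Z$ that is semistable for every $\exp(\R\beta)$, $\beta\in\liep$, but is not semistable for $G$.
\end{proposition}
\begin{proof}
Let $E$ be a faithful unitary representation of $U$, and let $\lia\subset\liep$ be a maximal Abelian subalgebra. The weights of $\lia$ on $E$ span $\lia^*$. Choose unit weight vectors $v_1,v_2$ with linearly independent weights $\tau_1,\tau_2$, and let $v_2^*\in E^*$ be the Hermitian dual of $v_2$. Put
\[
Z=E\times(E\setminus\{0\})\times\mathbb P(E^*),\qquad x=(v_1,v_2,[v_2^*]).
\]
Let $\chi:\R\to\R$ be smooth, convex and increasing, with $\chi(s)=-\log(-s)$ for $s\le-1$. Define
\[
\rho(z,w)=|z|^2+|w|^2+\chi(\log|w|)+\sum_{j\ge1}\frac1{j!}\log\big(|z|^2+|w|^{2j}\big),\qquad c=\sum_{j\ge1}\frac j{j!}.
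\]
On a compact set, each derivative of the $j$-th logarithm grows at most exponentially in $j$. So $\rho$ is smooth. All the summands are plurisubharmonic and $U$-invariant. Hence $\omega=2\ii\partial\bar\partial(\rho+c\log|\zeta|^2)$ is an invariant K\"ahler form on $Z$. Its metric dominates the sum of a Euclidean metric on $E\times E$, a Fubini--Study metric and $\chi''(s)ds^2$, where $s=\log|w|$. Since $\chi''(s)=s^{-2}$ for $s\le-1$, the metric is complete. Moreover
\[
\Phi(x,g)=\rho(gv_1,gv_2)-\rho(v_1,v_2)+c\log|gv_2^*|^2 .
\]

Let $\beta\in\liep$. Let $a_i$ be the largest eigenvalue of $\beta$ that occurs in $v_i$, and let $b$ be the smallest one that occurs in $v_2$. Note that $|\exp(t\beta)v_2^*|=|\exp(-t\beta)v_2|$. If $a_1>0$ or $a_2>0$, then $\la(x,\beta)=+\infty$. Otherwise the first three terms of $\rho$ are $o(t)$ along $\exp(t\beta)x$, and dominated convergence gives
\begin{align*}
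\tfrac12\la(x,\beta)&=\sum_{j\ge1}\frac{\max\{a_1,ja_2\}}{j!}-cb\\
&=\sum_{j\ge1}\frac{\max\{a_1-ja_2,0\}}{j!}+c(a_2-b)\ \ge\ 0 .
\end{align*}
This vanishes exactly when $a_2=b$ and $a_1\le ja_2$ for all $j$. As $a_2\le0$, that means $\beta v_2=0$ and $a_1\le0$. In this case $x_\beta$ exists. By \eqref{oneparameter}, $x$ is semistable for every $\exp(\R\beta)$.

Now choose $\beta,\alpha\in\lia$ with $\tau_1(\beta)=-1$, $\tau_2(\beta)=0$ and $\tau_2(\alpha)=-1$. Then $\la(x,\beta)=0$ and $y=x_\beta=(0,v_2,[v_2^*])$. The curve $\exp(t\alpha)y=(0,e^{-t}v_2,[v_2^*])$ has no limit, and
\[
\Phi(y,\exp(t\alpha))=e^{-2t}+\chi(-t)+\mathrm{const}=o(t).
\]
So $\la(y,\alpha)=0$ and $x\notin X(\beta,\alpha)$. By Theorem \ref{main}, $x$ is not semistable.
\end{proof}

The next example shows that the constant curvature bound in Theorem \ref{rankone} cannot be replaced by any unbounded function of the distance.

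\begin{proposition}\label{slow}
Let $h:[0,\infty)\to(0,\infty)$ be nondecreasing and unbounded. Let $G=(\C^*)^2$ act on $Z=\C\times\C^*$ by multiplication, and let $x=(1,1)$. There are a complete invariant K\"ahler metric with $\Bis\ge-h(d_Z(x,\cdot))^2$ and a momentum map such that $x$ is semistable for every $\exp(\R\beta)$, while $\mup^{-1}(0)$ is empty.
\end{proposition}
\begin{proof}
Choose a nondecreasing, unbounded, $1$-Lipschitz function $\Theta_0$ on $\R$ with $1\le\Theta_0(r)\le1+h(|r|)^2$. Let $\Theta$ be its convolution with $1/\cosh$. Then $1\le\Theta(r)\le Ch(|r|)^2$ and $\Theta(r)\to\infty$ as $r\to+\infty$. The derivative $\Theta'$ is positive and bounded, and every higher derivative is $O(\Theta')$. So $v=\Theta'/\Theta^2$ is positive and bounded, and its derivatives are $O(v)$.

Define a diffeomorphism $t=t(r)$ of $\R$ by $dt=dr/v$ and $t(0)=0$. Define functions $\chi,\varphi$ of $t$ by $d\chi/dt=-1/\Theta$ and $d\varphi/dt=\log\Theta$. Their derivatives with respect to $t$ satisfy
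\[
\chi''=v^2,\quad\varphi''=\Theta v^2,\qquad\chi^{(j)}=O(v^j),\quad\varphi^{(j)}=O(\Theta v^j)\quad(j=3,4).
\]
For $(z,w)\in Z$ put $t=\log|w|$, $\tau=|z|^2e^{\varphi(t)}$ and $\rho=\chi(t)+\tau$. Since $\log\tau$ is plurisubharmonic, $2\ii\partial\bar\partial\rho$ is a K\"ahler form whose metric dominates $dr^2+d\tau^2/\tau$. So $r$ and $\sqrt\tau$ are Lipschitz, and the metric is complete. The first component of $\mup$ is $2\tau$. Where it vanishes, the second component is $-1/\Theta$. So $\mup$ has no zero.

For $\beta=(a,b)$ we have $\Phi(x,\exp(s\beta))=\chi(bs)+e^{2as+\varphi(bs)}+\mathrm{const}$. If $b<0$, the first term gives $\la(x,\beta)>0$. If $b>0$, then $\la(x,\beta)=+\infty$, because $\chi'$ is bounded and $\varphi'\to+\infty$. If $b=0$, then either $a>0$ and $\la(x,\beta)=+\infty$, or $\la(x,\beta)=0$ and $x_\beta$ exists. By \eqref{oneparameter}, $x$ is semistable for every $\exp(\R\beta)$.

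It remains to estimate the curvature at a point $(z_0,w_0)$. From now on $\tau$, $\Theta$ and $v$ denote the values at this point. Let $\tilde\varphi$ be $\varphi$ minus its tangent line at $\log|w_0|$. There are holomorphic coordinates $(z_1,w_1)$ centered at the point in which
\[
w=w_0\exp\Big(\frac{w_1}{v\sqrt{1+\tau\Theta}}\Big),\qquad\rho=\chi+|\sqrt\tau+z_1|^2e^{\tilde\varphi}.
\]
The complex Hessian of $\rho$ at the origin is $\operatorname{diag}(1,1/4)$. Put $\sigma=\Theta/(1+\tau\Theta)$, so that $\sigma\le\Theta$ and $\tau\sigma\le1$. In these coordinates, the derivatives of orders $2$, $3$ and $4$ at the origin are $O(1)$ for $\chi$ and $O(\sigma)$ for $\tilde\varphi$. Hence the third derivatives of $\rho$ at the origin are $O(1+\sqrt\tau\sigma)=O(\sqrt\Theta)$, and the fourth derivatives are $O(1+\sqrt\tau\sigma+\tau\sigma^2+\sigma)=O(\Theta)$. The curvature tensor is a sum of a term linear in the fourth derivatives and a term quadratic in the third. So it is $O(\Theta)=O(h(|r|)^2)$. Since $|r|\le d_Z(x,\cdot)$, multiplying $\rho$ by a large constant gives the required bound.
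\end{proof}

In both examples $\Phi(x,\cdot)$ is bounded below along every ray, by \eqref{exponential}. So $\ell(x,\cdot)\ge0$, and the implication $(3)\Rightarrow(1)$ of Theorem \ref{logweight} fails there as well.

\subsection{Cylinders}

Let $G=\C^*$ act on $Z=\C^*$. Write points as $e^{t+\ii\theta}$, and let $\beta\in\liep$ be the unit vector with $\beta_Z=\partial_t$. Let $u(t)>0$ be smooth, constant near $-\infty$ and integrable near $+\infty$. We use the metric $u(t)(dt^2+d\theta^2)$ and the gradient map
\[
\mup^\beta=-\int_t^\infty u .
\]
It has no zero, so $x=1$ is not semistable. On the other hand $\la(x,\beta)=0$ and $\la(x,-\beta)=+\infty$. The metric is complete if and only if $\int_0^\infty\sqrt u\,dt=\infty$.

\begin{proposition}
There are complete metrics of this form with each of the following properties.
\begin{enumerate}
\item Given $\kappa>0$: the curvature is at least $-\kappa$, and $\ell(x,\beta)=-1/\kappa$.
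\item Given a positive nondecreasing function $h$ with $\int_0^\infty dr/h<\infty$: the curvature is at least $-h(d_Z(x,\cdot))^2$, and $\Phi(x,\cdot)$ is bounded below.
\item Given a positive function $f$ decreasing to $0$ with $\int_1^\infty\sqrt{f(R)/R}\,dR=\infty$: we have $m_x(R)\le f(R)$ for $R\ge1$.
\end{enumerate}
So the constant in Theorem \ref{logweight} and the integral conditions in Theorems \ref{growth} and \ref{rate} cannot be improved.
\end{proposition}
\begin{proof}
Let $q$ be a smooth nondecreasing function on $\R$ that vanishes near $-\infty$ and has $q(0)>0$. Put $v(r)=\exp(-\int_0^rq)$, $t=\int_0^r dr/v$ and $u=v^2$. The metric is $dr^2+v^2d\theta^2$. It is complete, and its curvature is $q'-q^2\ge-q^2$. For $r\ge0$,
\[
\frac d{dr}\Phi(x,\exp(t\beta))=-\frac1{v(r)}\int_r^\infty v\ \ge\ -\frac1{q(r)},
\]
with equality if $q$ is constant on $[r,\infty)$.

(1) Take $q=\sqrt\kappa$ on $[0,\infty)$. Then $\Phi(x,\exp(t\beta))=-r/\sqrt\kappa=-\frac1\kappa\log(1+\sqrt\kappa\,t)$ for $t\ge0$.

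(2) By mollification, choose $q$ with $q\le h$ on $[0,\infty)$ and $q(r)\ge h(r-1)$ for $r\ge1$. The curvature bound holds because $|r|\le d_Z(x,\cdot)$. Moreover $\Phi(x,\cdot)\ge-\int_0^\infty dr/q>-\infty$.

(3) Put $a_j=f(2^{j+1})-f(2^{j+2})$ for $j\ge0$. Let $b\ge0$ be smooth, with support in $[1,2]$ and integral $1/2$. Let $u_0>0$ be smooth and constant near $-\infty$, with $u_0(t)\le e^{-t}f(t)$ for $t\ge1$. Take
\[
u(t)=u_0(t)+\sum_{j\ge0}2^{-j}a_j\,b(2^{-j}t).
\]
For $2^i\le R\le2^{i+1}$ we get $m_x(R)=\int_R^\infty u\le\frac12f(R)+\frac12f(2^{i+1})\le f(R)$. Also $\int_0^\infty\sqrt u\ge\big(\int\sqrt b\big)\sum_j\sqrt{2^ja_j}$. This series diverges, because
\[
\infty=\sum_{i\ge0}\sqrt{2^if(2^{i+1})}\le\sum_{i\ge0}\sum_{j\ge i}\sqrt{2^ia_j}\le4\sum_{j\ge0}\sqrt{2^ja_j}.\qedhere
\]
\end{proof}

\section{Final Remark}\label{final}

Theorems \ref{main} and \ref{rankone} refer to the existence of limits, and for a general $X$ this cannot be avoided. Let $\C^*$ act on $\C$ with the potential $|z|^2$. The point $1$ has the same Kempf--Ness function in $X=\C$ and in $X=\C^*$, but it is semistable only in the first. So a criterion that involves only $\Phi(x,\cdot)$ needs an assumption such as the completeness in Theorems \ref{rate}, \ref{logweight} and \ref{growth}.

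We do not know whether, for complete $Z$, the bisectional curvature in Theorems \ref{rankone} and \ref{growth} can be replaced by the Ricci curvature.

\end{document}
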